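\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bi-Lipschitz extension in Heisenberg groups]{On extending bi-Lipschitz maps from\\ low-dimensional sets in Heisenberg groups}
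\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bi-Lipschitz map from a set $A\subset\Hn$ of Assouad dimension less than $n$ into $\Hn$ extends to a bi-Lipschitz homeomorphism of $\Hn$, and that every power quasisymmetric map between two such sets extends to a quasiconformal homeomorphism. The bound $n$ is sharp. It follows that, for $k<n$, a $k$-regular set is uniformly rectifiable exactly when very big pieces of it can be flattened by bi-Lipschitz homeomorphisms of the whole group.
\end{abstract}
\maketitle

\section{Introduction}\label{s:Intro}

This paper studies to what extent the metric of a low-dimensional set in the Heisenberg group $\Hn$ determines its position in the group. The question comes from the theory of uniform rectifiability. F\"assler, Pinamonti, and Zambanini \cite{FPZ} gave a Carleson condition under which a $k$-regular set in $\Hn$, $1\leq k\leq n$, has a corona decomposition by intrinsic Lipschitz graphs, and Chen, F\"assler, and Zambanini \cite{CFZ} proved the converse. By the work of Bate, Hyde, and Schul \cite{BHS}, such a set has big pieces that are bi-Lipschitz equivalent to subsets of $\R^k$. This conclusion concerns the set as an abstract metric space. It leaves open whether those pieces sit in $\Hn$ like subsets of a horizontal plane. The difficulty is that a bi-Lipschitz homeomorphism of $\Hn$ has to preserve the contact structure, so it cannot be assembled by a partition of unity.

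\subsection*{An extension theorem} We show that below dimension $n$ the metric determines the position, whether or not the set is rectifiable.

\begin{theorem}\label{t:BL}
Let $n\in\N$, and let $A\subset\Hn$ have Assouad dimension less than $n$. Then every bi-Lipschitz map $f:A\to\Hn$ extends to a bi-Lipschitz homeomorphism $F:\Hn\to\Hn$.
\end{theorem}

\begin{theorem}\label{t:QS}
Let $n\in\N$, and let $A,A'\subset\Hn$ have Assouad dimension less than $n$. A homeomorphism $f:A\to A'$ extends to a quasiconformal homeomorphism $F:\Hn\to\Hn$ if and only if it is power quasisymmetric.
\end{theorem}

The terminology is recalled in Section \ref{s:Prelim}. Both results are quantitative: the distortion of $F$ is bounded in terms of $n$, the distortion of $f$, and the constants in the dimension bounds. The proof uses compactness, so the bound is not explicit. If $A$ is connected, or just uniformly perfect, the word ``power'' can be omitted.

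The threshold $n$ cannot be improved, even for smooth horizontal submanifolds (Example \ref{ex:sharp}). Below it, no compatibility between $f$ and the horizontal structure is needed. For instance, a segment of the vertical axis embeds bi-Lipschitzly in $\R^3$ \cite{Ass}, so for $n\geq3$ a bi-Lipschitz homeomorphism of $\Hn$ carries it into a horizontal $3$-plane.

\subsection*{Connections with uniform rectifiability} For $k\leq n$ we identify $\R^k$ isometrically with the horizontal subgroup $\R^k\times\{0\}$ of $\Hn$. Theorem \ref{t:BL} contains the following unknotting statement.

\begin{corollary}\label{c:flat}
Let $1\leq k<n$. Every $L$-bi-Lipschitz map from a subset of $\R^k$ into $\Hn$ extends to a $C(n,L)$-bi-Lipschitz homeomorphism of $\Hn$.
\end{corollary}

To our knowledge this is new even for bi-Lipschitz embeddings of the line in $\mathbb H^2$. It gives an ambient counterpart of David and Semmes' characterization of uniform rectifiability by very big pieces of bi-Lipschitz images \cite{DS}.

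\begin{corollary}\label{c:UR}
Let $1\leq k\leq n$, put $N=\max\{n,k+1\}$, and let $E\subset\Hn\subset\mathbb H^N$ be $k$-regular. The following are equivalent.
\begin{enumerate}
\item $E$ has big pieces of Lipschitz images of subsets of $\R^k$.
\item For every $\eps>0$ there is $L\geq1$ such that, for all $x\in E$ and $0<r<\diam E$, some $L$-bi-Lipschitz homeomorphism $F$ of $\mathbb H^N$ satisfies
\[\mathcal H^k\big(E\cap B(x,r)\setminus F(\R^k)\big)\leq\eps r^k.\]
\end{enumerate}
\end{corollary}

In particular, (2) holds under the hypotheses of \cite[Theorem 1.1]{FPZ}. For $k<n$ the group is not enlarged. We do not decide whether Corollary \ref{c:flat} holds for $k=n\geq2$.

\subsection*{Connections with extension theorems in the literature} Tukia \cite{Tuk} and Jerison and Kenig \cite{JK} proved that bi-Lipschitz embeddings of the line in $\R^2$ extend to the plane, and MacManus \cite{Mac} treated subsets of the circle. David and Semmes \cite[\S17]{DS} extended bi-Lipschitz maps from subsets of $\R^k$ to embeddings of $\R^k$, in a target of dimension at least $2k+1$. Further Euclidean results apply after passing to a large subset \cite{AS}, to uniformly disconnected sets \cite{Vel}, or to semialgebraic sets \cite{BFJ}. With values in $\Hn$, one can extend Lipschitz maps from subsets of $\R^k$ for $k\leq n$ \cite{WY}, intrinsic Lipschitz graphs \cite{DDF}, and bi-Lipschitz maps from subsets of the line \cite{HVZ}. These three results do not produce homeomorphisms of the group.

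The closest models for our theorems are not metric. One is topological unknotting in the trivial range \cite{Glu,Bry}. The other is Gromov's $h$-principle for smooth subcritical isotropic embeddings \cite{Gro,EM}.

Theorem \ref{t:QS} also applies to limit sets in the boundary $S^{2n+1}=\Hn\cup\{\infty\}$ of complex hyperbolic space, which we equip with its sub-Riemannian metric.

\begin{corollary}\label{c:groups}
Consider two non-elementary convex cocompact subgroups of $PU(n+1,1)$ whose limit sets have Hausdorff dimension less than $n$. The groups are quasi-isometric if and only if a quasiconformal homeomorphism of $S^{2n+1}$ maps one limit set onto the other.
\end{corollary}

\subsection*{About the proofs} For every $r>0$ we construct a smooth contact embedding $G_r$ of the $cr$-neighborhood of $A$ that imitates $f$ at scale $r$, with bounds independent of $r$. We then build contactomorphisms $F_j$ of $\Hn$ that agree with $G_{r_j}$ near $A$, along a geometric sequence $r_j\to0$. The change from $F_j$ to $F_{j+1}$ takes place inside the region where $F_j=G_{r_j}$, so distortion does not accumulate.

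Two ingredients make this possible. The first is an $h$-principle for contact embeddings near sets of dimension less than $n$, with uniform bounds (Theorem \ref{t:hP}). We derive it from Gromov's local $h$-principle for immersions and from general position. It lets us match $G_{r_j}$ with $G_{r_{j+1}}$, but only on a neighborhood whose relative thickness deteriorates with the bounds. Used alone, it would make the choice of constants circular.

The second ingredient removes the circularity. A neighborhood of $A$ of \emph{fixed} thickness can be compressed by contactomorphisms into an \emph{arbitrarily thin} neighborhood of a fixed periodic set of dimension at most $n-1$ (Lemma \ref{l:compress}). The compression comes from the gradient flow of the real part of a theta function, which is a contact flow. Contact vector fields of gradient type go back to Eliashberg and Gromov \cite{EG}, and their relation to holomorphic sections is familiar from the work of Giroux and Mohsen \cite{Gir}.

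\medskip

\textbf{Structure of the paper.} Section \ref{s:Prelim} collects preliminaries, and Section \ref{s:Unif} sets up a language for uniform bounds. The compression is constructed in Section \ref{s:Flow}. In Section \ref{s:Ext} we deduce Theorems \ref{t:BL} and \ref{t:QS} from the uniform $h$-principle and prove the corollaries. The $h$-principle is proved in Section \ref{s:hP}.

\section{Preliminaries}\label{s:Prelim}

\subsection{Notation} The inequality $a\lesssim b$ means that $a\leq Cb$ for a constant $C$, and $a\sim b$ means that $a\lesssim b\lesssim a$. Balls $B(p,r)$ are open, and $A(r):=\{p:d(p,A)<r\}$. A homeomorphism is \emph{supported} in a set if it is the identity outside that set. Homotopies and isotopies are smooth in all variables.

\subsection{Heisenberg groups} The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[(z,t)\cdot(z',t')=(z+z',t+t'+\omega(z,z')),\qquad \omega(z,z')=\tfrac12\sum_{i=1}^n(z_iz'_{n+i}-z_{n+i}z'_i),\]
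and the Kor\'anyi distance $d(p,q)=\|q^{-1}\cdot p\|$, where $\|(z,t)\|^4=|z|^4+16t^2$. The dilations are $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. By a \emph{similarity} we mean a map $p\mapsto q\cdot\delta_\lambda(p)$. Similarities are affine maps of $\R^{2n+1}$, so they commute with convex combinations. The subgroup $\Gamma=\Z^{2n}\times\frac12\Z$ is a cocompact lattice.

We use the left-invariant frame
\[X_i=\partial_{z_i}-\tfrac12z_{n+i}\partial_t,\qquad X_{n+i}=\partial_{z_{n+i}}+\tfrac12z_i\partial_t,\qquad T=\partial_t,\qquad 1\leq i\leq n,\]
and the contact form $\theta=dt+\frac12\sum_i(z_{n+i}\,dz_i-z_i\,dz_{n+i})$. For a smooth map $\varphi$ between open subsets of $\Hn$, the matrix of its differential in this frame is denoted by $D\varphi$.

\begin{definition}
A smooth map $\varphi$ is \emph{contact} if $\varphi^*\theta$ is a positive multiple of $\theta$. Then $D\varphi$ takes values in the Lie group
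\[\mathcal G=\left\{\begin{pmatrix}B&v\\0&\lambda\end{pmatrix}:\ \lambda>0,\ v\in\R^{2n},\ \omega(B\,\cdot,B\,\cdot)=\lambda\omega\right\}.\]
The block $B$ is the \emph{horizontal differential}. An injective contact map is a \emph{contact embedding}, and a bijective one is a \emph{contactomorphism}.

A \emph{formal map} on an open set $U$ is a pair $(\varphi,M)$ of smooth maps $\varphi:U\to\Hn$ and $M:U\to\mathcal G$. It is \emph{holonomic} on an open subset if $M=D\varphi$ there. A \emph{formal homotopy} is a family $(\varphi_s,M_s)$, $s\in[0,1]$, of formal maps.
\end{definition}

The vector fields that generate contact flows are exactly the fields
\begin{equation}\label{eq:Vh}
V_h=hT+\sum_{i=1}^n\big((X_{n+i}h)X_i-(X_ih)X_{n+i}\big),
\end{equation}
where the \emph{Hamiltonian} $h=\theta(V_h)$ is an arbitrary smooth function \cite[\S2.3]{Gei}. To \emph{cut off} a contact vector field means to multiply its Hamiltonian by a cutoff function.

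\subsection{Dimensions and quasisymmetric maps} A set $A$ is \emph{$(C_0,s_0)$-homogeneous} if, for $0<r<R$, its intersection with any ball of radius $R$ can be covered by $C_0(R/r)^{s_0}$ balls of radius $r$. The \emph{Assouad dimension} of $A$ is the infimum of the exponents $s_0$ for which this holds with some $C_0$.

We write $\dim_P$ for the \emph{Euclidean} packing dimension. It is countably stable, subadditive under products, at least the Hausdorff dimension, and not increased by locally Lipschitz maps \cite{Mat}.

A closed set $E$ is \emph{$k$-regular} if $\mathcal H^k(E\cap B(x,r))\sim r^k$ for $x\in E$ and $0<r<\diam E$. It has \emph{big pieces of Lipschitz images} if each such $E\cap B(x,r)$ contains a subset of measure $\gtrsim r^k$ that is a uniformly Lipschitz image of a subset of a ball of radius $r$ in $\R^k$.

An embedding $f$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $d(a,b)\leq t\,d(a,b')$ implies $d(f(a),f(b))\leq\eta(t)\,d(f(a),f(b'))$. It is \emph{power quasisymmetric} if one can take
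\begin{equation}\label{eq:power}
\eta(t)=C_1\max\{t^\alpha,t^{1/\alpha}\},\qquad 0<\alpha\leq1.
\end{equation}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Quasiconformal homeomorphisms of $\Hn$ are quasisymmetric, quantitatively, and conversely \cite{KR,HK}. Quasisymmetric maps on uniformly perfect spaces are power quasisymmetric \cite[Theorem 11.3]{Hei}.
\item[(F2)] Let $F$ be a contactomorphism of $\Hn$. If the singular values of its horizontal differential lie in $[1/L,L]$, then $F$ is $CL$-bi-Lipschitz, because $d$ is comparable to the sub-Riemannian distance. If only their ratios are bounded, then $F$ is quasiconformal, quantitatively \cite{KR}.
\item[(F3)] A sequence of $\eta$-quasisymmetric homeomorphisms of $\Hn$ that converges at two points to distinct limits has a subsequence converging locally uniformly to an $\eta$-quasisymmetric embedding \cite[Chapter 10]{Hei}. The limit is proper, and hence onto by invariance of domain.
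\end{enumerate}

The next lemma records how much $f$ stretches at each location and scale. It is close in spirit to the extension of power quasisymmetries to hyperbolic cones in \cite{BS}.

\begin{lemma}\label{l:gauge}
Let $A$ have at least two points, and let $f:A\to\Hn$ be $\eta$-quasisymmetric with $\eta$ as in \eqref{eq:power}. There is a function $\sigma_f:A\times(0,\infty)\to(0,\infty)$ such that, with constants depending only on $C_1$ and $\alpha$,
\begin{enumerate}
\item[(i)] $t^\alpha\sigma_f(a,r)\leq\sigma_f(a,tr)\leq t^{1/\alpha}\sigma_f(a,r)$ for $t\geq1$;
\item[(ii)] $\sigma_f(a',r)\sim\sigma_f(a,r)$ if $d(a,a')\leq r$;
\item[(iii)] $d(f(a),f(a'))\sim\sigma_f(a,d(a,a'))$ if $a\neq a'$.
\end{enumerate}
If $f$ is $L$-bi-Lipschitz, we may and will take $\sigma_f(a,r)=r$ and $\alpha=1$, with constants depending on $L$.
\end{lemma}

\begin{proof}
Define
\[\sigma_f(a,r):=\inf_{b\neq b'\in A}d(f(b),f(b'))\Big(\frac R\ell\Big)^{1/\alpha}\Big(\frac rR\Big)^\alpha,\qquad \ell=d(b,b'),\quad R=r+\ell+d(a,b).\]
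Properties (i) and (ii) hold for each term of the infimum. Let $r=d(a,a')$. The choice $(b,b')=(a,a')$ gives $\sigma_f(a,r)\lesssim d(f(a),f(a'))$. For arbitrary $b\neq b'$, the set $S=\{a,a',b,b'\}$ has diameter between $R/3$ and $R$, so one of its points is at distance at least $R/6$ from $a$. Hence
\[d(f(a),f(a'))\lesssim(r/R)^\alpha\diam f(S)\lesssim(r/R)^\alpha(R/\ell)^{1/\alpha}d(f(b),f(b')).\]
This proves (iii). Positivity follows from (i) and (iii).
\end{proof}

\section{Uniform notions for sets and contact maps}\label{s:Unif}

From now on, \textbf{sets and maps are members of families, indexed by a parameter that we suppress. Constants may depend on the family, but not on the member.} In Section \ref{ss:Models} the parameter will be a triple $(A,f,r)$.

\subsection{Scaled sets}

\begin{definition}\label{d:scaled}
A \emph{scaled set} is a compact set $Y\subset\Hn$ with a function $\sigma:Y\to(0,\infty)$ such that for each $R$ there is a constant $C$ with
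\[d(y,z)\leq R\sigma(y)\quad\Longrightarrow\quad C^{-1}\sigma(y)\leq\sigma(z)\leq C\sigma(y),\qquad y,z\in Y.\]
The \emph{chart at $y$} is the similarity $S_y(p)=y\cdot\delta_{\sigma(y)}(p)$. We put $N_c(Y):=\bigcup_{y\in Y}B(y,c\sigma(y))$.

The scaled set is \emph{thin} if, for each $R$, every Hausdorff limit of sets $S_y^{-1}(Y)\cap\overline B(0,R)$ has packing dimension less than $n$. Here both $y$ and the member of the family may vary along the sequence.
\end{definition}

\begin{remark}\label{r:thin}
If the sets $Y$ are $(C_0,s_0)$-homogeneous with $s_0<n$, they are thin for any admissible $\sigma$. Indeed, the covering bound is invariant under similarities and passes to limits, and on bounded sets the Euclidean distance is at most a multiple of $d$.
\end{remark}

\begin{lemma}\label{l:net}
Let $(Y,\sigma)$ be a scaled set and $\nu>0$. There are finitely many points $y_i\in Y$ such that the balls $B_i=B(y_i,\nu\sigma(y_i))$ cover $Y$ and the following holds. For each $R$, the points can be given a bounded number of \emph{colors} so that the balls $B(y_i,R\sigma(y_i))$ of any one color are disjoint.
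\end{lemma}

\begin{proof}
Take a maximal set with $d(y_i,y_j)\geq\nu\min\{\sigma(y_i),\sigma(y_j)\}$ for $i\neq j$. It is finite by compactness, and the $B_i$ cover $Y$ by maximality. If $B(y_i,R\sigma(y_i))$ meets $B(y_j,R\sigma(y_j))$, then $\sigma(y_j)\sim\sigma(y_i)$ and $d(y_i,y_j)\lesssim\sigma(y_i)$. By the doubling property this happens for boundedly many $j$, so a greedy coloring works.
\end{proof}

We call $\{y_i\}$ a \emph{$\nu$-net}. Transplanting a fixed bump function by the charts $S_{y_i}$ gives a partition of unity on some $N_c(Y)$, subordinate to the balls $3B_i$. Likewise, for each $c$ we get a cutoff function that is compactly supported in $N_c(Y)$ and equals $1$ on some $N_{c'}(Y)$. These functions have bounded derivatives of all orders in the charts.

\subsection{Bounded maps} A \emph{correspondence} between scaled sets $(Y,\sigma)$ and $(Y',\sigma')$ is a bijection $e:Y\to Y'$ such that for each $R$ there is $R'$ with
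\[d(y,z)\leq R\sigma(y)\quad\Longrightarrow\quad d(e(y),e(z))\leq R'\sigma'(e(y)),\]
and such that $e^{-1}$ has the same property. We denote the charts of $Y'$ by $S'_{y'}$.

\begin{definition}\label{d:bounded}
The expression of a formal map $(\varphi,M)$ on $N_c(Y)$ \emph{in the chart at $y$} is
\[\varphi^y=(S'_{e(y)})^{-1}\circ\varphi\circ S_y,\qquad M^y=\delta_{1/\sigma'(e(y))}\,(M\circ S_y)\,\delta_{\sigma(y)}.\]
The formal map is \emph{bounded over $e$} if, for every $m$, the $C^m(B(0,c))$-norms of $\varphi^y$, $M^y$, and the inverse matrix $(M^y)^{-1}$ are bounded by a constant. For homotopies we include the derivatives in the parameters. A contact map $\varphi$ is bounded if $(\varphi,D\varphi)$ is.

We write $M\simeq M'$ if $M$ and $M'$ are joined on $N_c(Y)$ by a homotopy of $\mathcal G$-valued maps that is bounded in this sense. A bounded contact map $\varphi$ is \emph{untwisted} if $D\varphi\simeq\delta_\mu$ for some positive function $\mu$.

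A contactomorphism or contact isotopy of $\Hn$ is \emph{bounded} if it and its inverse are bounded over the identity of $Y$ on $N_R(Y)$ for every $R$.
\end{definition}

When two balls $B(y,R\sigma(y))$ and $B(z,R\sigma(z))$ meet, the transition maps $S_y^{-1}S_z$ and $(S'_{e(y)})^{-1}S'_{e(z)}$ lie in a fixed compact set of similarities. So bounds can be checked in any nearby chart.

\begin{remark}\label{r:IFT}
Let $\varphi$ be a bounded contact map on $N_c(Y)$. The inverse function theorem gives the following.
\begin{enumerate}
\item[(a)] There is $b\in(0,c/2)$ such that $\varphi$ is injective on each ball $B(y,2b\sigma(y))$. This persists under perturbations that are $C^2$-small in the charts.
\item[(b)] For each $\eps\in(0,c/2)$ there is $\eps'>0$ such that
\[\varphi\big(B(x,\eps\sigma(y))\big)\supset B\big(\varphi(x),\eps'\sigma'(e(y))\big),\qquad y\in Y,\ x\in B(y,c\sigma(y)/2).\]
\end{enumerate}
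\end{remark}

\subsection{Local translations}\label{ss:transl} Fix $\nu>0$. Left translation by $v\in\Hn$ is the time-one map of a right-invariant contact vector field, whose Hamiltonian is linear in $v$. Cutting it off gives, for small $v$, contactomorphisms $\Lambda_v$ compactly supported in $B(0,2\nu)$. They depend smoothly on $v$, and
\[\Lambda_0=\id,\qquad\Lambda_v(p)=v\cdot p\quad\text{for }p\in\overline B(0,\nu).\]
We use these maps to achieve general position.

\section{A compressing contact isotopy}\label{s:Flow}

The aim of this section is Lemma \ref{l:compress}. It rests on a periodic isotopy, constructed once for each $n$.

\begin{proposition}\label{p:flow}
There are closed sets $K,Z\subset\Hn$ and a contact isotopy $(\Theta_s)_{s\geq0}$ of $\Hn$ with $\Theta_0=\id$ such that:
\begin{enumerate}
\item[(i)] the left translations by some cocompact lattice preserve $K$ and $Z$ and commute with every $\Theta_s$;
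\item[(ii)] $\dim_PK\leq n-1$ and $\dim_PZ\leq n+1$;
\item[(iii)] $d(\Theta_s(x),x)\leq1/10$ for all $s$ and $x$;
\item[(iv)] for all $\eps,\eps'>0$ there is $m\in\N$ with $\Theta_m(\Hn\setminus Z(\eps))\subset K(\eps')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the compact manifold $\mathcal N=\Gamma\backslash\Hn$, to which $\theta$ and the frame descend.

\medskip\noindent\textbf{Claim 1.} \emph{There are a Riemannian metric and a Morse function $g$ on $\mathcal N$ such that $\nabla g$ is a contact vector field.}

For $\lambda\in4\pi\N$ consider the complex solutions $w=g+ih$ of
\begin{equation}\label{eq:CR}
(X_j+iX_{n+j})w=0\quad(1\leq j\leq n),\qquad Tw=-i\lambda w.
\end{equation}
They satisfy $X_jg=X_{n+j}h$, $X_{n+j}g=-X_jh$, and $Tg=\lambda h$. By \eqref{eq:Vh}, $V_h$ is then the gradient of $g$ for the metric in which $X_1,\dots,X_{2n},\lambda^{-1/2}T$ are orthonormal. We need a $\Gamma$-invariant solution whose real part is Morse.

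The functions $w_0=\exp(-i\lambda t-\lambda|z|^2/4)$ and $w_j=(z_j+iz_{n+j})w_0$, $1\leq j\leq n$, solve \eqref{eq:CR} and have period $1/2$ in $t$. Hence, for $q\in\Hn$, the theta series
\[w_{q,j}(p)=\sum_{m\in\Z^{2n}}w_j\big(q^{-1}\cdot(m,0)\cdot p\big),\qquad0\leq j\leq n,\]
are $\Gamma$-invariant solutions. Consider their vectors $(w,X_1w,\dots,X_nw)(q)\in\C^{n+1}$. The terms with $m=0$ contribute the standard basis. The other terms contribute at most $C\lambda\sum_{m\neq0}|m|^2e^{-\lambda|m|^2/4}$, uniformly in $q$. So for large $\lambda$ these vectors span $\C^{n+1}$ at every $q$.

Since $Tg=\lambda\operatorname{Im}w$, $X_jg=\operatorname{Re}X_jw$, and $X_{n+j}g=-\operatorname{Im}X_jw$, the differentials of the real parts of invariant solutions span every cotangent space of $\mathcal N$. By compactness, a finite-dimensional space of solutions already has this property. By the parametric transversality theorem, almost every element of that space has a Morse real part. This proves Claim 1.

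\medskip
Let $\gamma_s$ be the gradient flow of $g$. Each critical point $p$ is a hyperbolic fixed point of $\gamma_1$. Call $p$ \emph{low} if its unstable manifold has dimension at most $n-1$, and \emph{high} otherwise. The stable manifold of a high point has dimension at most $n+1$. Choose small disjoint closed balls $O_p$ around the critical points, with $\gamma_1(O_p)\cap O_q=\emptyset$ for $p\neq q$, and let $O$ be their union. Let $D_p^u,D_p^s\subset O_p$ be compact local unstable and stable discs.

Let $\mathcal E$ be the Fr\'echet space of smooth functions on $[0,1]\times\mathcal N$ that vanish on $[0,1]\times O$. Each $H\in\mathcal E$ generates a contact isotopy $\xi^H_s$. Put $\Theta=\gamma_1\circ\xi^H_1$, so that $\Theta=\gamma_1$ on $O$. For $H$ in a neighborhood $\mathcal U$ of $0$, the function $g\circ\Theta-g$ is positive except at the critical points, and is bounded away from zero outside $O$. Therefore the $\Theta$-orbit of any point $x$ converges to a critical point $x^+$ in forward time and to a critical point $x^-$ in backward time. Moreover,
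\begin{equation}\label{eq:manifolds}
\{x:x^-=p\}=\bigcup_{m\geq0}\Theta^m(D_p^u),\qquad\{x:x^+=p\}=\bigcup_{m\geq0}\Theta^{-m}(D_p^s).
\end{equation}

\medskip\noindent\textbf{Claim 2.} \emph{For some $H\in\mathcal U$, there is no point $x$ with $x^-$ low and $x^+$ high.}

This is the Kupka--Smale argument with contact perturbations. By Baire's theorem it suffices to show that, for $p$ low, $q$ high, and $m\in\N$, the open condition $\Theta^m(D^u_p)\cap D^s_q=\emptyset$ is dense in $\mathcal U$.

Fix $H$, and let $x$ belong to the compact set $D^u_p\cap\Theta^{-m}(D^s_q)$. The points $x,\Theta(x),\dots,\Theta^{m-1}(x)$ are distinct, and one of them lies outside $O$. At that point, contact vector fields supported nearby take arbitrary values. By compactness there are functions $h_1,\dots,h_l$ vanishing on $O$ with the following property. If $\chi_v$ is the time-one map of the Hamiltonian $\sum v_ih_i$, then $v\mapsto(\Theta\circ\chi_v)^m(x)$ is a submersion at $v=0$ for all such $x$.

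For almost every small $v$, the disc $(\Theta\circ\chi_v)^m(D^u_p)$ is then transverse to $D^s_q$. The two discs are disjoint, since $(n-1)+(n+1)<2n+1$. The Hamiltonian of the isotopy $\xi^H_s\circ\chi_{sv}$ lies in $\mathcal E$ and tends to $H$ as $v\to0$. This proves Claim 2. We fix such an $H$.

\medskip\noindent\textbf{Claim 3.} \emph{If $x_i\to x$, $m_i\to\infty$, $\Theta^{m_i}(x_i)\to y$, and $x^+$ is low, then $y^-$ is low.}

We argue by downward induction on the critical value $g(x^+)$, passing to subsequences freely. Let $p=x^+$, and choose $l$ such that $\Theta^j(x)$ is interior to $O_p$ for all $j\geq l$. If $\Theta^j(x_i)\in O_p$ for $l\leq j\leq m_i$, the backward orbit of $y$ stays in $O_p$, so $y^-=p$.

Otherwise, let $l_i\in[l,m_i]$ be the first exit time from $O_p$. Then $l_i\to\infty$ and $\Theta^{l_i}(x_i)\to\tilde x\neq p$, where $\tilde x^-=p$. By Claim 2, $\tilde x^+$ is low, and $g(\tilde x^+)>g(p)$. If $m_i-l_i$ is bounded, then $y$ lies on the orbit of $\tilde x$, and $y^-=p$. If not, the induction hypothesis applies to $\tilde x$. This proves Claim 3.

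\medskip
Define $K=\{x:x^-\text{ is low}\}$ and $Z=\{x:x^+\text{ is high}\}$. Then (ii) follows from \eqref{eq:manifolds}. Claim 3 gives three further facts.
\begin{itemize}
\item $K$ is closed. If $y_i\in K$ and $y_i\to y$, apply the claim to a subsequence of points $x_i=\Theta^{-m_i}(y_i)$ converging to a low critical point.
\item $Z$ is closed. If $x_i\in Z$ and $x_i\to x$, then along a subsequence suitable iterates $\Theta^{m_i}(x_i)$ converge to a high critical point. So $x^+$ cannot be low.
\item The distance from $\Theta^m(x)$ to $K$ tends to $0$ uniformly on compact subsets of $\mathcal N\setminus Z$.
\end{itemize}

Let $\Theta_s$, $s\in[0,1]$, be the isotopy $\gamma_s\circ\xi^H_s$, reparametrized to be stationary near the endpoints. Extend it by $\Theta_{m+s}=\Theta_s\circ\Theta^m$. Lift the isotopy and the two sets to $\Hn$. Then (i), (ii), and (iv) hold.

In each unit of time, points move a bounded distance. Each $\Theta$-orbit has a bounded number of points outside $O$, and between these it remains in a single $O_p$. The lifted flow fixes the lifts of $p$. Since $O_p$ is small, during such a stay the lifted orbit remains in one component of the preimage of $O_p$. Hence $\sup_{s,x}d(\Theta_s(x),x)<\infty$. Conjugating by a dilation gives (iii).
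\end{proof}

\begin{lemma}[Compression]\label{l:compress}
Let $Y$ be thin with $\sigma\equiv1$, and put $K_Y=\{x\in K:d(x,Y)\leq3/10\}$. There is $c_*\in(0,1/10]$ with the following property. For every $\eps>0$ there is a bounded contactomorphism $\kappa$ of $\Hn$, supported in $N_{1/2}(Y)$, such that
\[\kappa\big(N_{c_*}(Y)\big)\subset N_\eps(K_Y).\]
The set $K_Y$, with $\sigma\equiv1$, is thin.
\end{lemma}

The bounds for $\kappa$ depend on $\eps$, but $c_*$ and $K_Y$ do not.

\begin{proof}
By periodicity, limits of left translates of $K$ or $Z$ are again left translates of these sets. So $K_Y$ is thin.

We first find a constant $\eps_0>0$ and a bounded contactomorphism $\kappa_0$, supported in $N_{1/10}(Y)$, with
\begin{equation}\label{eq:offZ}
d(\kappa_0(y),Z)\geq2\eps_0,\qquad y\in Y.
\end{equation}
Take a $\nu$-net with $\nu=1/40$, colored so that the balls $2B_i$ of one color are disjoint. Start with $\kappa_0=\id$ and treat the colors in turn. For each ball of the current color, precompose $\kappa_0$ with $S_{y_i}\Lambda_{v_i}S_{y_i}^{-1}$, where $|v_i|\leq v_*$. The constant $v_*$ is so small that the distances to $Z$ secured for the earlier colors decrease at most by half.

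We claim that $v_i$ can be chosen so that the image of $Y\cap\overline B_i$ has distance at least a positive constant from $Z$. If not, there is a sequence of instances in which the best attainable distance tends to $0$. Along a subsequence, in the charts at $y_i$, the sets $Y\cap\overline B_i$ converge to a compact set $Y^\infty$, the maps $\kappa_0$ to a diffeomorphism $\kappa^\infty$, and $Z$ to a translate $Z^\infty$. The set of $v$ for which $\kappa^\infty(v\cdot Y^\infty)$ meets $Z^\infty$ is
\[(\kappa^\infty)^{-1}(Z^\infty)\cdot(Y^\infty)^{-1}.\]
Its packing dimension is less than $(n+1)+n$. So some $v$ with $|v|\leq v_*$ gives a positive distance in the limit, and hence a distance bounded below along the subsequence. This contradiction proves the claim, and \eqref{eq:offZ} follows.

Since $\kappa_0$ is bounded, there is $c_*\in(0,1/10]$ with $\kappa_0(N_{c_*}(Y))\subset N_{1/10}(Y)\setminus Z(\eps_0)$. We may assume $\eps\leq1/10$. Choose $m$ with $\Theta_m(\Hn\setminus Z(\eps_0))\subset K(\eps)$. Cut off the Hamiltonian of $(\Theta_s)_{s\leq m}$ by a function that equals $1$ on $N_{3/10}(Y)$, is supported in $N_{4/10}(Y)$, and has bounded derivatives in the charts. By periodicity, the resulting isotopy $\widetilde\Theta_s$ is bounded. By Proposition \ref{p:flow}(iii) it agrees with $\Theta_s$ on $N_{1/10}(Y)$. So $\kappa=\widetilde\Theta_m\circ\kappa_0$ maps $N_{c_*}(Y)$ into $K(\eps)\cap N_{2/10}(Y)\subset N_\eps(K_Y)$.
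\end{proof}

\section{The extension theorems}\label{s:Ext}

In this section we reduce Theorems \ref{t:BL} and \ref{t:QS} to the following statement, which is proved in Section \ref{s:hP}.

\begin{theorem}[Uniform $h$-principle]\label{t:hP}
Let $(Y,\sigma)$ be thin, let $e:Y\to Y'$ be a correspondence, and let $J\subset\{0,1\}$. Let $(\varphi_s,M_s)$ be a formal homotopy on $N_c(Y)$ that is bounded over $e$. Assume that, for $s\in J$, $\varphi_s$ is a contact embedding and $M_s=D\varphi_s$. Then, for every $\eps>0$, there are $c'>0$ and a bounded homotopy of contact embeddings $\psi_s:N_{c'}(Y)\to\Hn$ such that
\[\psi_s=\varphi_s\ \text{ for }s\in J,\qquad d(\psi_s(y),\varphi_s(y))\leq\eps\sigma'(e(y))\ \text{ for }y\in Y,\qquad D\psi_s\simeq M_s.\]

Suppose in addition that $e$ is the identity of $(Y,\sigma)$, that $0\in J$, and that $\varphi_0=\id$. Then, for every sufficiently small $c'$, there is a bounded contact isotopy $\Psi_s$ of $\Hn$ with $\Psi_0=\id$ that is supported in $\bigcup_s\psi_s(N_{c'}(Y))$ and agrees with $\psi_s$ on $N_{c''}(Y)$ for some constant $c''>0$.
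\end{theorem}

\subsection{Extension from a neighborhood of fixed size} Compression upgrades the last part of Theorem \ref{t:hP} to a neighborhood whose size does not depend on the bounds.

\begin{proposition}\label{p:thick}
Let $Y$ and $c_*$ be as in Lemma \ref{l:compress}. Let $\varphi:N_1(Y)\to\Hn$ be an untwisted contact embedding, bounded over the identity, and let $\Delta$ be a constant with $d(\varphi(x),x)\leq\Delta$ for all $x$. Then there is a contactomorphism $\Phi$ of $\Hn$, supported in $N_{\Delta+2}(Y)$, such that $\Phi=\varphi$ on $N_{c_*}(Y)$ and such that $D\Phi$ and $(D\Phi)^{-1}$ are bounded by a constant.
\end{proposition}

\begin{proof}
Put $\varphi_s(x)=(1-s)x+s\varphi(x)$. The vector $x^{-1}\cdot\varphi_s(x)$ is $s$ times $x^{-1}\cdot\varphi(x)$, so $d(\varphi_s(x),x)\leq\Delta$. Since $D\varphi\simeq\delta_\mu$ with $\mu\sim1$, there is a bounded homotopy $M_s$ from the identity matrix to $D\varphi$.

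Apply Theorem \ref{t:hP} on $N_{1/2}(K_Y)\subset N_1(Y)$, with $J=\{0,1\}$ and $\eps=1/2$. Taking $c'$ small, we get a bounded contactomorphism $\Psi_1$, supported in $N_{\Delta+1}(K_Y)$, with $\Psi_1=\varphi$ on some $N_{c''}(K_Y)$.

Let $\kappa$ be given by Lemma \ref{l:compress} with $\eps=c''$. Define $\kappa'=\varphi\circ\kappa\circ\varphi^{-1}$ on $\varphi(N_1(Y))$, and $\kappa'=\id$ elsewhere. This is a contactomorphism of $\Hn$, because $\kappa$ is compactly supported in $N_1(Y)$. Set
\[\Phi=(\kappa')^{-1}\circ\Psi_1\circ\kappa.\]
For $x\in N_{c_*}(Y)$ we have $\Psi_1(\kappa(x))=\varphi(\kappa(x))=\kappa'(\varphi(x))$, so $\Phi(x)=\varphi(x)$. All three factors are supported in $N_{\Delta+2}(Y)$, and their differentials and inverse differentials are bounded.
\end{proof}

\subsection{Smooth models at each scale}\label{ss:Models} Fix $n$, $C_0$, $s_0<n$, and the constants in \eqref{eq:power}, or the constant $L$ in the bi-Lipschitz case. Our family is indexed by all triples $(A,f,r)$ such that:
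\begin{itemize}
\item $A\subset\Hn$ is a finite set with at least two points, and $r>0$;
\item $f:A\to\Hn$ is power quasisymmetric, or bi-Lipschitz, with the fixed constants;
\item $A$ and $f(A)$ are $(C_0,s_0)$-homogeneous.
\end{itemize}
Constants therefore depend only on the fixed data.

Give $A$ the scale $\sigma\equiv r$, and give $f(A)$ the scale $\sigma'(f(a))=\sigma_f(a,r)$. By Lemma \ref{l:gauge}, for $a\neq a'$ and $t=d(a,a')/r$,
\begin{equation}\label{eq:coarse}
\min\{t^\alpha,t^{1/\alpha}\}\lesssim\frac{d(f(a),f(a'))}{\sigma_f(a,r)}\lesssim\max\{t^\alpha,t^{1/\alpha}\}.
\end{equation}
The same lemma gives $\sigma_f(a',r)\sim\sigma_f(a,r)$ when $t$ is bounded. Thus $f(A)$ is a scaled set and $f$ is a correspondence. Both sets are thin by Remark \ref{r:thin}.

\begin{lemma}\label{l:model}
There is $c>0$ with the following property. For every $\eps\in(0,c/2)$ there are untwisted contact embeddings $G_r:A(cr)\to\Hn$, bounded over $f$, such that
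\begin{equation}\label{eq:engulf}
f(a)\in G_r\big(B(a,\eps r)\big),\qquad a\in A.
\end{equation}
If $r/\diam A$ is large enough, $G_r$ is the restriction of a similarity.
\end{lemma}

\begin{proof}
Take a $1$-net $\{a_i\}$ of $A$ with its partition of unity $\{\chi_i\}$, and put
\[\varphi=\sum_i\chi_if(a_i),\qquad\mu=\sum_i\chi_i\,\frac{\sigma_f(a_i,r)}r.\]
The formal map $(\varphi,\delta_\mu)$ is bounded over $f$. Apply Theorem \ref{t:hP} to the constant homotopy, with $J=\emptyset$. This gives $c>0$ and a bounded untwisted contact embedding $G:A(cr)\to\Hn$.

Now let $\eps$ be given. By Remark \ref{r:IFT}(b) there is $\eps'>0$ with
\[G(B(a,\eps r))\supset B\big(G(a),3\eps'\sigma_f(a,r)\big),\qquad a\in A.\]
We move each $f(a)$ into this ball. Take a $\nu$-net $\{y_i\}$ of $f(A)$ with its partition of unity $\{\chi_i'\}$, and put $u=\sum_i\chi'_i\,G(f^{-1}(y_i))$. By \eqref{eq:coarse}, the map $G\circ f^{-1}$ is bounded and uniformly continuous in the charts of $f(A)$. So, if $\nu$ is small,
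\[d\big(u(f(a)),G(a)\big)\leq\eps'\sigma_f(a,r),\qquad a\in A.\]
The maps $(1-s)\id+su$, paired with the identity matrix, form a formal homotopy near $f(A)$ that is bounded over the identity. Theorem \ref{t:hP} with $J=\{0\}$ gives a bounded contact isotopy $\Psi_s$ of $\Hn$ such that
\[d\big(\Psi_1(f(a)),G(a)\big)\leq2\eps'\sigma_f(a,r).\]
Then $G_r=\Psi_1^{-1}\circ G$ is bounded and satisfies \eqref{eq:engulf}. It is untwisted, as the homotopy $\Psi_s^{-1}\circ G$ shows.

Finally, fix $a_0\in A$, and let $S$ be the similarity with $S(a_0)=f(a_0)$ and ratio $\sigma_f(a_0,r)/r$. If $r\geq\diam A$, then $S$ is bounded over $f$ and untwisted. Moreover, \eqref{eq:coarse} gives $d(S^{-1}(f(a)),a)\lesssim(\diam A/r)^\alpha r$. When $r/\diam A$ is large we may therefore take $G_r=S$.
\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Theorems \ref{t:BL} and \ref{t:QS} assuming Theorem \ref{t:hP}]
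The necessity in Theorem \ref{t:QS} follows from (F1). For the extension we may assume that $A$ has at least two points. In both theorems, $A$ and $f(A)$ are $(C_0,s_0)$-homogeneous for some $C_0$ and $s_0<n$.

It suffices to treat finite sets, with distortion bounds that depend only on the data. Indeed, apply the finite case to an increasing sequence of finite sets whose union is dense in $A$, and use (F3). So we work with the family of Section \ref{ss:Models}. The constants are chosen in the following order.
\begin{enumerate}
\item The constant $c$ comes from Lemma \ref{l:model}.
\item The constant $c_*$ comes from Lemma \ref{l:compress}, applied to the family of all dilates of the sets $A$.
\item We put $\eps=cc_*/5$ and take the corresponding maps $G_r$.
\item The ratio $\varrho\in(0,1)$ is chosen last, with $c\varrho\leq\eps$ and so that \eqref{eq:nested} below holds.
\end{enumerate}
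By \eqref{eq:engulf} and Remark \ref{r:IFT}(b), the set $G_r(B(a,2\eps r))$ contains $B(f(a),\eps''\sigma_f(a,r))$ for a constant $\eps''>0$. By boundedness and Lemma \ref{l:gauge}(i), the set $G_{\varrho r}(B(a,c\varrho r))$ lies in $B(f(a),C\varrho^\alpha\sigma_f(a,r))$. Neither $\eps''$ nor $C$ depends on $\varrho$. Hence, for small $\varrho$,
\begin{equation}\label{eq:nested}
G_{\varrho r}\big(B(a,c\varrho r)\big)\subset G_r\big(B(a,2\eps r)\big),\qquad a\in A,\ r>0.
\end{equation}

It follows that $\varphi_r=G_r^{-1}\circ G_{\varrho r}$ is a contact embedding of $A(c\varrho r)$ that moves points by at most $3\eps r$. It is bounded over the identity at the scale $c\varrho r$. It is also untwisted: in the formula $D\varphi_r=(DG_r\circ\varphi_r)^{-1}DG_{\varrho r}$, deform both factors to dilations.

Apply Proposition \ref{p:thick} to $Y=\delta_{1/(c\varrho r)}(A)$ with $\Delta=3\eps/(c\varrho)$, and scale back. We obtain contactomorphisms $\Phi_r$ of $\Hn$ with $|D\Phi_r|+|(D\Phi_r)^{-1}|\lesssim1$. Since $3\eps r+2c\varrho r\leq5\eps r=cc_*r$, they satisfy
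\begin{equation}\label{eq:Phi}
\Phi_r=\varphi_r\ \text{ on }A(cc_*\varrho r),\qquad\Phi_r=\id\ \text{ outside }A(cc_*r).
\end{equation}

Choose $r_0$ so large that $G_{r_0}$ is the restriction of a similarity $F_0$. Put
\[r_j=\varrho^jr_0,\qquad U_j=A(cc_*r_j),\qquad F_{j+1}=F_j\circ\Phi_{r_j}.\]
We claim that $F_j=G_{r_j}$ on $U_j$. This holds for $j=0$. If it holds for $j$, then, since $\Phi_{r_j}(U_j)=U_j$,
\begin{equation}\label{eq:step}
F_{j+1}=G_{r_j}\circ\Phi_{r_j}\ \text{ on }U_j,\qquad F_{j+1}=F_j\ \text{ outside }U_j.
\end{equation}
By \eqref{eq:Phi}, $F_{j+1}=G_{r_j}\circ\varphi_{r_j}=G_{r_{j+1}}$ on $U_{j+1}$, which proves the claim.

By \eqref{eq:step} and induction, the differential of $F_j$ at any point is that of $F_0$ or that of a single map $G_{r_i}\circ\Phi_{r_i}$. So the singular values of the horizontal differential at that point are all comparable to $\sigma_f(a,r_i)/r_i$ for some $a$ and $i$, with constants that depend only on the data. By (F1) and (F2), the maps $F_j$ are uniformly quasisymmetric. In the bi-Lipschitz case $\sigma_f(a,r)=r$, and they are uniformly bi-Lipschitz.

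For $a\in A$ we have $d(F_j(a),f(a))=d(G_{r_j}(a),f(a))\lesssim\sigma_f(a,r_j)\to0$. By (F3), a subsequence of $(F_j)$ converges to the required extension.
\end{proof}

\subsection{Sharpness and consequences}

\begin{example}[Failure in dimension $n$]\label{ex:sharp}
In $S^{2n+1}\subset\C^{n+1}$, the spheres $S^{2n+1}\cap\R^{n+1}$ and $S^{2n+1}\cap i\R^{n+1}$ are Legendrian, and the complement of the first deformation retracts onto the second. A Cayley transform with pole outside both maps them to disjoint smooth horizontal $n$-spheres $\Sigma_1,\Sigma_2\subset\Hn$. The sphere $\Sigma_2$ is not contractible in $\Hn\setminus\Sigma_1$.

The set $A=\Sigma_1\cup\Sigma_2$ is $n$-regular and has big pieces of Lipschitz images. Let $f$ be the identity on $\Sigma_1$ and a left translation by a distant element on $\Sigma_2$. Then $f$ is bi-Lipschitz, and $f(\Sigma_2)$ is contractible in $\Hn\setminus f(\Sigma_1)$. So $f$ does not extend to any homeomorphism of $\Hn$.
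\end{example}

\begin{proof}[Proof of Corollary \ref{c:flat}]
Subsets of $\R^k$ are $(C_0,k)$-homogeneous with $C_0$ depending only on $k$. Apply the quantitative form of Theorem \ref{t:BL} just proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:UR}]
Assume (1), and let $\eps>0$. By \cite[Theorem B and Proposition 9.0.2]{BHS}, there is $L'$ such that each $E\cap B(x,r)$ is, outside a set of measure at most $\eps r^k$, an $L'$-bi-Lipschitz image of a subset of $\R^k$. Since $k<N$, Corollary \ref{c:flat} in $\mathbb H^N$ gives (2).

Conversely, apply (2) with $\eps$ small compared to the lower regularity constant of $E$. The restriction of $F$ to $\R^k\cap F^{-1}(E\cap B(x,r))$ gives (1), after translating and rescaling its domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:groups}]
By \cite{Pau}, the groups are quasi-isometric if and only if their limit sets are quasi-M\"obius equivalent. Quasiconformal homeomorphisms of the sphere are quasi-M\"obius, which gives one implication.

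For the other, conjugate the groups so that both limit sets contain $\infty$ and the quasi-M\"obius map fixes $\infty$. It is then quasisymmetric for $d$ between the parts of the limit sets in $\Hn$. These parts are Ahlfors regular of dimension in $(0,n)$ \cite{Coo,LS}. So they are uniformly perfect and have Assouad dimension less than $n$. Now apply (F1) and Theorem \ref{t:QS}, and let the extension fix $\infty$.
\end{proof}

\section{Proof of the uniform $h$-principle}\label{s:hP}

It remains to prove Theorem \ref{t:hP}. We first establish a local statement without bounds. We then pass from formal maps to contact maps, from contact maps to embeddings, and from embeddings to ambient isotopies.

\subsection{Preliminaries for the proof of Theorem \ref{t:hP}} We use the following result of Gromov \cite[\S3.4.3]{Gro}; see \cite[\S15.2 and \S16.1]{EM}.

\begin{theorem}[Gromov]\label{t:Gromov}
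Let $P\subset\R^{2n+1}$ be a compact polyhedron of positive codimension, $P_0\subset P$ a subpolyhedron, and $J\subset\{0,1\}$. Let $(\varphi_s,M_s)$ be a formal homotopy on a neighborhood of $P$. Assume that it is holonomic for $s$ near $J$, and holonomic for all $s$ on a neighborhood of $P_0$. Then, for every $\eps>0$, there is a deformation $(\varphi^\tau_s,M^\tau_s)$, $\tau\in[0,1]$, of the given homotopy on a smaller neighborhood of $P$ such that:
\begin{enumerate}
\item[(i)] $(\varphi^1_s,M^1_s)$ is holonomic for all $s$;
\item[(ii)] the deformation is constant for $s$ near $J$ and on a neighborhood of $P_0$;
\item[(iii)] $d(\varphi^\tau_s,\varphi_s)<\eps$.
\end{enumerate}
\end{theorem}

This is the parametric, relative, $C^0$-dense local $h$-principle for isocontact immersions. It holds with source and target of equal dimension, since only $P$ is required to have positive codimension. In the terminology of \cite{EM}, the relation is locally integrable, microflexible, and invariant under the capacious group of contactomorphisms.

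We extend it from polyhedra to nowhere dense sets.

\begin{lemma}\label{l:local}
Let $U\subset\Hn$ be open, let $Y_0\subset\Hn$ be compact, and let $Y_1\subset U$ be compact and nowhere dense. Let $(\varphi_s,M_s)$ be a formal homotopy on $U$. Assume that it is holonomic on $U$ for $s$ near $J$, and holonomic for all $s$ on $U\cap U_0$, where $U_0$ is a neighborhood of $Y_0$. Then, for every $\eps>0$, there is a deformation $(\varphi^\tau_s,M^\tau_s)$ of it on $U$ such that:
\begin{enumerate}
\item[(i)] $(\varphi^1_s,M^1_s)$ is holonomic for all $s$ on a neighborhood of $Y_1$;
\item[(ii)] the deformation is constant for $s$ near $J$ and outside a compact subset of $U\setminus Y_0$;
\item[(iii)] $d(\varphi^1_s,\varphi_s)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left $\Gamma$-translates of $Q=[-\frac12,\frac12]^{2n}\times[-\frac14,\frac14]$ are convex polytopes that tile $\Hn$. Dilate the tiling by a small factor, and keep only the tiles that meet $Y_1$. If the factor is small enough, these tiles lie in $U$, those that meet $Y_0$ lie in $U_0$, and each $\varphi_s$ oscillates by less than $\eps/2$ on each of them.

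Let $Q_0$ be the union of the tiles that meet $Y_0$, and call the other tiles \emph{free}. Let $P$ be the union of the boundaries of the free tiles, and put $P_0=P\cap Q_0$. Theorem \ref{t:Gromov}, with $\eps/2$, gives a deformation on a neighborhood $W$ of $P$ that is constant on an open set $W_0$ with $P_0\subset W_0\subset W$.

The compact set $P\setminus W_0$ is disjoint from $Q_0\cup Y_0$. Choose a cutoff function $\chi$ that equals $1$ near this set and is compactly supported in $W\setminus(Q_0\cup Y_0)$. Replacing $\tau$ by $\tau\chi(x)$ extends the deformation to $U$. The resulting homotopy $(\tilde\varphi_s,\tilde M_s)$ is holonomic on an open set $W'\supset P\cup Q_0$. It is holonomic on all of $U$ for $s$ in a neighborhood $I$ of $J$.

Next we push $Y_1$ into $W'$. Identify a free tile with $Q$ by a similarity. The vector field $(z,2t)$ generating the dilations points strictly outward on all faces of $Q$. The same is true for the dilations centered at a point $q$ near $0$, on the faces of any box $Q'\subset\operatorname{int}Q$ close to $Q$. Since $Y_1$ is nowhere dense, we can choose $q\notin Y_1$, and we choose $Q'$ with $Q\setminus Q'\subset W'$.

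Cut off the contact field that contracts toward $q$, so that it is unchanged near $Q'$ and compactly supported in $\operatorname{int}Q$. After a long time its flow takes $Q'$ into a ball around $q$ that misses $Y_1$. So the inverse flow takes $Y_1\cap Q$ into $Q\setminus Q'$. Doing this in every free tile gives a contact isotopy $\kappa_\tau$ that preserves each tile and satisfies $\kappa_1(Y_1)\subset W'$.

Choose a smooth function $\zeta:[0,1]\to[0,1]$ with $\zeta=0$ near $J$ and $\zeta=1$ outside $I$. Continue the deformation by
\[\big(\tilde\varphi_s\circ\kappa_{\tau\zeta(s)},\ (\tilde M_s\circ\kappa_{\tau\zeta(s)})\,D\kappa_{\tau\zeta(s)}\big),\qquad\tau\in[0,1].\]
At $\tau=1$ this is holonomic on $U$ if $s\in I$, and on $\kappa_1^{-1}(W')\supset Y_1$ otherwise. Properties (ii) and (iii) hold by construction.
\end{proof}

\subsection{Step 1: From formal maps to contact maps}\label{ss:Step1} Assume the hypotheses of Theorem \ref{t:hP}. After a reparametrization of $s$ close to the identity, the homotopy is stationary near $0$ and $1$. Take a $(c/2)$-net, colored so that the balls $2B_i$ of one color are disjoint. We modify the homotopy one color at a time.

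Let $Y_0$ be the union of the sets $Y\cap\overline B_i$ of the colors already treated. Suppose that the current homotopy is bounded on $N_c(Y)$, and that for some constant $c_0>0$ it is holonomic both for $s$ within $c_0$ of $J$ and on $N_{c_0}(Y_0)$. For a ball of the next color, pass to the chart at $y_i$, put $U=B(0,c)$, and consider the datum
\[\mathbf d=\Big(\varphi_s^{y_i},\ M_s^{y_i},\ S_{y_i}^{-1}(Y_0)\cap\overline B(0,2c),\ S_{y_i}^{-1}(Y)\cap\overline B(0,c/2)\Big).\]
We give the maps the topology of locally uniform convergence of all derivatives on $[0,1]\times U$. We give the sets the Hausdorff topology, in which $\emptyset$ is isolated. As $i$ and the member of the family vary, the data form a relatively compact set.

It therefore suffices to make the modification with uniform bounds for all data in some neighborhood of an arbitrary point
\[\mathbf d^\infty=(\varphi^\infty_s,M^\infty_s,Y_0^\infty,Y_1^\infty)\]
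of the closure, because finitely many such neighborhoods cover all data. The set $Y^\infty_1$ is nowhere dense by thinness. So Lemma \ref{l:local} applies to $\mathbf d^\infty$ and gives a deformation $(\varphi^{\infty,\tau}_s,M^{\infty,\tau}_s)$. Choose neighborhoods $W_1\Subset W_2\Subset W_3\Subset U$ of $Y_1^\infty$ such that its end is holonomic near $\overline W_3$.

For a nearby datum with maps $(\varphi_s,M_s)$, define
\[\varphi'_s=\varphi_s+(\varphi^{\infty,1}_s-\varphi^\infty_s),\qquad M'_s=M_s(M^\infty_s)^{-1}M^{\infty,1}_s.\]
These agree with $(\varphi_s,M_s)$ wherever the deformation is constant. On $\overline W_3$ they are as $C^4$-close as we wish to the holonomic pair $(\varphi_s^{\infty,1},M_s^{\infty,1})$.

We remove the remaining error by the proof of Gray's stability theorem \cite[\S2.2]{Gei}. On $W_3$ the form $\beta_s=(\varphi'_s)^*\theta$ is close to a positive multiple of $\theta$. So $\beta_{s,u}=(1-u)\theta+u\beta_s$ is a contact form for $u\in[0,1]$. Let $\Xi_{s,u}$ be the unique vector field in $\ker\beta_{s,u}$ such that
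\[\big(\beta_s-\theta+\iota_{\Xi_{s,u}}d\beta_{s,u}\big)\big|_{\ker\beta_{s,u}}=0.\]
It is $C^2$-small, has bounded derivatives of all orders, and vanishes wherever $\varphi'_s$ is already contact. Multiply it by a cutoff function that equals $1$ on $W_2$ and is compactly supported in $W_3$. Let $g_s$ be the flow of the resulting field from $u=0$ to $u=1$. Trajectories starting in $W_1$ stay in $W_2$. Hence $g_s^*\beta_s$ is a positive multiple of $\theta$ on $W_1$, and $\varphi''_s=\varphi'_s\circ g_s$ is contact there.

On $W_1$, the matrix $(M'_s)^{-1}D\varphi''_s\in\mathcal G$ is close to the identity. Put
\[M''_s=M'_s\exp\big(\chi\log((M'_s)^{-1}D\varphi''_s)\big),\]
where $\chi$ is compactly supported in $W_1$ and equals $1$ near $Y_1^\infty$. The pair $(\varphi''_s,M''_s)$ has the following properties, uniformly for all data near $\mathbf d^\infty$.
\begin{itemize}
\item It is bounded, and it is holonomic on a fixed neighborhood of $Y_1^\infty$.
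\item It equals $(\varphi_s,M_s)$ outside a fixed compact subset of $U$. The same is true on a fixed neighborhood of $Y_0^\infty$ and for $s$ in a fixed neighborhood of $J$, because the two corrections do nothing on an open set where $(\varphi'_s,M'_s)$ is holonomic.
\item $M''_s$ is joined to $M_s$ by a bounded, compactly supported homotopy. To see this, first scale $\chi$ to zero, and then use $M_s(M^\infty_s)^{-1}M^{\infty,\tau}_s$.
\item $d(\varphi''_s,\varphi_s)$ is less than any constant prescribed in advance.
\end{itemize}
For nearby data, the fixed neighborhoods of $Y^\infty_0$ and $Y_1^\infty$ contain neighborhoods of definite size of the two sets in $\mathbf d$.

Modifications in different balls of one color have disjoint supports. So the inductive hypothesis holds with the new color included, and with a smaller $c_0$. After the last color we have a bounded homotopy of contact maps $\psi_s$ on some $N_{c_1}(Y)$. It satisfies the first assertion of Theorem \ref{t:hP} with $\eps/2$ in place of $\eps$, except that $\psi_s$ need not be injective for $s\notin J$.

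\subsection{Step 2: From contact maps to embeddings}\label{ss:Step2} Let $b$ be given by Remark \ref{r:IFT}(a) for the maps $\psi_s$. By arbitrarily small perturbations, we will arrange that for some constant $\eps_1>0$,
\begin{equation}\label{eq:sep}
d(\psi_s(y),\psi_s(z))\geq\eps_1\sigma'(e(y))\quad\text{whenever }y,z\in Y,\ d(y,z)\geq b\sigma(y),\ s\in[0,1].
\end{equation}

Since $\psi_s$ is bounded over a correspondence, there is $R$ such that $d(\psi_s(y),\psi_s(z))\leq\sigma'(e(y))$ implies $d(y,z)\leq R\sigma(y)$. The same $R$ can be used for all small perturbations. So we need only consider pairs with
\begin{equation}\label{eq:pairs}
b\sigma(y)\leq d(y,z)\leq R\sigma(y).
\end{equation}
For $s\in J$, estimate \eqref{eq:sep} follows from injectivity and Remark \ref{r:IFT}(b). By boundedness it persists, with a smaller constant, for $s$ in a neighborhood $I$ of $J$ of definite size. Fix a smooth function $\zeta:[0,1]\to[0,1]$ with $\zeta=0$ on $J$ and $\zeta=1$ outside $I$.

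Take a $\nu$-net with $\nu<b$ small, and take $R'$ large. We can choose them so that, for every pair \eqref{eq:pairs} with $y\in\overline B_i$,
\[z\in B(y_i,R'\sigma(y_i))\setminus2B_i.\]
Color the net so that the balls $B(y_i,R'\sigma(y_i))$ of one color are disjoint, and treat the colors in turn. For each ball of the current color, precompose $\psi_s$ with the local translation
\[S_{y_i}\Lambda_{\zeta(s)v_i}S_{y_i}^{-1},\qquad|v_i|\leq v_*.\]
The constant $v_*$ is so small that all separations secured earlier, including those for $s\in I$, decrease at most by half. If $y\in\overline B_i$ and \eqref{eq:pairs} holds, then no local translation of this color moves $z$.

In the chart at $y_i$, put
\[Y_1=S_{y_i}^{-1}(Y)\cap\overline B(0,\nu),\qquad Y_2=S_{y_i}^{-1}(Y)\cap\overline B(0,R')\setminus B(0,2\nu).\]
We need $v_i$ such that, in this chart, $d(\psi_s(v_i\cdot p),\psi_s(q))$ is at least a positive constant for all $s\in[0,1]$, $p\in Y_1$, and $q\in Y_2$.

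Suppose that there is no such constant, and take a sequence of instances in which the best lower bound tends to $0$. Along a subsequence, $Y_1$ and $Y_2$ converge to compact sets $Y_1^\infty$ and $Y_2^\infty$ of packing dimension less than $n$. The maps converge smoothly, on a neighborhood of definite size of these sets, to a homotopy of local diffeomorphisms $\psi^\infty_s$. By the implicit function theorem, the equation
\[\psi_s^\infty(v\cdot p)=\psi_s^\infty(q)\]
locally determines $v$ as a smooth function of $(s,p,q)$. Hence the values of $v$ for which it has a solution in $[0,1]\times Y_1^\infty\times Y_2^\infty$ are covered by countably many Lipschitz images of subsets of this product. They form a null set, because
\[\dim_P\big([0,1]\times Y_1^\infty\times Y_2^\infty\big)<2n+1.\]
Any other $v$ with $|v|\leq v_*$ gives a positive lower bound in the limit, and therefore along the subsequence. This is a contradiction. After the last color, \eqref{eq:sep} holds.

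The perturbations are bounded, arbitrarily small, and trivial for $s\in J$. Replacing $v_i$ by $\tau v_i$ joins them to the identity through bounded isotopies. So the properties obtained in Step 1 are preserved, now with $\eps$ in place of $\eps/2$.

It remains to check injectivity on $N_{c'}(Y)$ for a small constant $c'$. Suppose that $\psi_s(x)=\psi_s(x')$, where $x\in B(y,c'\sigma(y))$ and $x'\in B(z,c'\sigma(z))$. We may assume that $\sigma'(e(z))\leq\sigma'(e(y))$. If $c'$ is small, then $d(\psi_s(y),\psi_s(z))<\eps_1\sigma'(e(y))$, so $d(y,z)<b\sigma(y)$ by \eqref{eq:sep}. Then $\sigma(z)\sim\sigma(y)$, and for small $c'$ both $x$ and $x'$ lie in $B(y,2b\sigma(y))$. Thus $x=x'$. This proves the first assertion of Theorem \ref{t:hP}.

\subsection{Step 3: From embeddings to an ambient isotopy}\label{ss:Step3} Assume the additional hypotheses of Theorem \ref{t:hP}, so that $\psi_0=\id$. Let $\chi$ be a cutoff function as in Section \ref{s:Unif}, compactly supported in $N_{c'}(Y)$ and equal to $1$ on $N_{c''}(Y)$. Define
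\[h_s=\big(\chi\cdot\theta(\partial_s\psi_s)\big)\circ\psi_s^{-1}\quad\text{on }\psi_s(N_{c'}(Y)),\]
and $h_s=0$ elsewhere. This is a smooth Hamiltonian with compact support. On $\psi_s(N_{c''}(Y))$, the field $V_{h_s}$ equals the contact field $(\partial_s\psi_s)\circ\psi_s^{-1}$. So its flow $\Psi_s$ agrees with $\psi_s$ on $N_{c''}(Y)$ and has the stated support.

Finally, we check that $\Psi_s$ is bounded. The field $V_{h_s}$ is supported in $N_{R_0}(Y)$ for a constant $R_0$. For each $R$, it has bounded derivatives of all orders on $B(0,R)$ in every chart. So there is a constant $\tau_0>0$ such that a trajectory starting in $B(y,R_0\sigma(y))$ stays in $B(y,(R_0+1)\sigma(y))$ for time $\tau_0$. At the end of this time it lies in some $B(z,R_0\sigma(z))$, with $\sigma(z)\sim\sigma(y)$ and $d(y,z)\lesssim\sigma(y)$. Repeating this $\lceil1/\tau_0\rceil$ times shows that the trajectory stays in a bounded part of its initial chart, forward and backward in time. The standard estimates for ordinary differential equations now bound all derivatives of $\Psi_s$ and $\Psi_s^{-1}$. This completes the proof of Theorem \ref{t:hP}. \qed

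\begin{thebibliography}{HVZ23}

\bibitem[Ass83]{Ass} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983).

\bibitem[AS12]{AS} J. Azzam and R. Schul, \emph{Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps}, Geom. Funct. Anal. 22 (2012).

\bibitem[BHS23]{BHS} D. Bate, M. Hyde, and R. Schul, \emph{Uniformly rectifiable metric spaces: Lipschitz images, bi-lateral weak geometric lemma and corona decompositions}, arXiv:2306.12933.

\bibitem[BFJ20]{BFJ} L. Birbrair, A. Fernandes, and Z. Jelonek, \emph{On the extension of bi-Lipschitz mappings}, arXiv:2001.00753.

\bibitem[BS00]{BS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. 10 (2000).

\bibitem[Bry69]{Bry} J. L. Bryant, \emph{On embeddings of compacta in Euclidean space}, Proc. Amer. Math. Soc. 23 (1969).

\bibitem[CFZ26]{CFZ} Y. Chen, K. F\"assler, and K. Zambanini, \emph{On low-dimensional uniform rectifiability in Heisenberg groups -- Part 2}, arXiv:2608.30269.

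\bibitem[Coo93]{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993).

\bibitem[DS91]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque 193 (1991).

\bibitem[DF22]{DDF} D. Di Donato and K. F\"assler, \emph{Extensions and corona decompositions of low-dimensional intrinsic Lipschitz graphs in Heisenberg groups}, Ann. Mat. Pura Appl. 201 (2022).

\bibitem[EG91]{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991.

\bibitem[EM02]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FPZ26]{FPZ} K. F\"assler, A. Pinamonti, and K. Zambanini, \emph{On low-dimensional uniform rectifiability in Heisenberg groups}, arXiv:2601.03837.

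\bibitem[Gei08]{Gei} H. Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gir02]{Gir} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II.

\bibitem[Glu65]{Glu} H. Gluck, \emph{Embeddings in the trivial range}, Ann. of Math. 81 (1965).

\bibitem[Gro86]{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Hei01]{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[HK95]{HK} J. Heinonen and P. Koskela, \emph{Definitions of quasiconformality}, Invent. Math. 120 (1995).

\bibitem[HVZ23]{HVZ} J. Honeycutt, V. Vellis, and S. Zimmerman, \emph{Bi-Lipschitz arcs in metric spaces with controlled geometry}, arXiv:2307.06931.

\bibitem[JK82]{JK} D. Jerison and C. Kenig, \emph{Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains}, Math. Scand. 50 (1982).

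\bibitem[KR95]{KR} A. Kor\'anyi and H. M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. 111 (1995).

\bibitem[LS15]{LS} X. Li and N. Shanmugalingam, \emph{Preservation of bounded geometry under sphericalization and flattening}, Indiana Univ. Math. J. 64 (2015).

\bibitem[Mac95]{Mac} P. MacManus, \emph{Bi-Lipschitz extensions in the plane}, J. Anal. Math. 66 (1995).

\bibitem[Mat95]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[Pau96]{Pau} F. Paulin, \emph{Un groupe hyperbolique est d\'etermin\'e par son bord}, J. London Math. Soc. 54 (1996).

\bibitem[Tuk80]{Tuk} P. Tukia, \emph{The planar Sch\"onflies theorem for Lipschitz maps}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980).

\bibitem[Vel16]{Vel} V. Vellis, \emph{Uniformization of Cantor sets with bounded geometry}, arXiv:1609.08763.

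\bibitem[WY10]{WY} S. Wenger and R. Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010).

\end{thebibliography}
\end{document}
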